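\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mas}{\mathbf{m}}
\newcommand{\zp}[1]{\Z/p^{#1}\Z}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\ttmat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
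\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}

\title{Massey products and Mazur's Eisenstein ideal at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wake and Wang-Erickson expressed the rank and Newton polygon of Mazur's $p$-adic Eisenstein Hecke algebra in terms of Massey products, for $p>3$. We do this for every $p$, using Galois cohomology relative to a decomposition group at $p$, and we show that their criterion fails for $p=2$ and $p=3$. Our Massey products lift to $p$-adic integers, which are the coefficients of a power series presenting the Hecke algebra itself. We identify the products with Lecouturier's higher Eichler masses. Finally, we extend the presentation to every even weight $k$, for odd $p$ not dividing the numerator of $B_k/k$, whether or not the Eisenstein ideal is principal.
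\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $N$ and a prime divisor $p$ of the numerator of $(N-1)/12$. Write $\bT^0$ for the cuspidal Hecke algebra of weight $2$ and level $\Gamma_0(N)$, completed at the Eisenstein maximal ideal above $p$. Mazur asked for a description of the rank and the Newton polygon of $\bT^0$ \cite[pg.~140]{Maz}. When $p>3$, Wake and Wang-Erickson showed that both are determined by the vanishing of Massey powers in Galois cohomology \cite[Thm.~14.0.1]{WWE}.

In this paper, we strengthen their theorem in three ways. We remove the hypothesis $p>3$, which requires a change of cohomology group. We compute the ring $\bT^0$, and not only its Newton polygon. And we extend the result to higher weight. Two cases of higher weight are not treated here: the prime $p=2$, and irregular pairs $(p,k)$.

\subsection{Relative Galois cohomology}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Fix decomposition groups $G_p,G_N,G_\infty$, with inertia groups $I_p,I_N$, and let $\kappa$ be the $p$-adic cyclotomic character. Choose $\gamma\in I_N$ generating the maximal pro-$p$ quotient of $I_N$, and $\tau\in I_p$ with $\kappa(\tau)=-1$.

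For $\ell\in\{p,N\}$, let $H^i_{(\ell)}(-)$ be the cohomology of the complex of cochains of $G$ that restrict to zero on $G_\ell$. Put $t=v_p((N-1)/12)$. We use the two cocycles
\[
b=\frac{1-\kappa}{2}\in Z^1(G,\Z_p(1)),\qquad c\in Z^1(G,\zp{t}(-1)),
\]
where $c$ is the unique cocycle with $c|_{G_p}=0$ and $c(\gamma)=1$ (Corollary \ref{cor:c}). For $s\le t$, pairing with the cocycle $(\kappa^2-1)/24$ gives a homomorphism (\S\ref{ss:inv})
\[
\inv: H^2_{(p)}(\zp{s}(-1))\longrightarrow\zp{s}.
\]

A cochain with trivial coefficients is \emph{unramified} if, for $\ell=p$ and $\ell=N$, its restriction to $G_\ell$ is inflated from $G_\ell/I_\ell$. For $\Lambda=\Z_p$ or $\zp{s}$, a \emph{unit cocycle} is an element of $Z^1(I_p,\Lambda(1))$ whose Kummer class has valuation $0\in\Lambda$.

\subsection{The rank and the Newton polygon}\label{ss:NP}
Mazur proved that $\bT^0\simeq\Z_p\lb y\rb/(F)$, where $y$ generates the Eisenstein ideal $I^0$ and $F$ is a distinguished polynomial of degree $e=\mathrm{rank}_{\Z_p}\bT^0$. As in \cite[\S8]{WWE}, let $t_n$ be the least valuation of the coefficients of $1,y,\dots,y^{n-1}$ in $F$, so that
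\[
t=t_1\ge t_2\ge\dots\ge t_e>t_{e+1}=0.
\]
We have $s\le t_n$ exactly when $\bT^0/(p^s,(I^0)^n)$ is free of rank $n$ over $\zp{s}$. The Newton polygon is the lower convex hull of the points $(n-1,t_n)$ for $1\le n\le e+1$.

\begin{defn}\label{def:system}
Let $1\le s\le t$ and $n\ge1$. A \emph{defining system of length $n$ modulo $p^s$} consists of $1$-cochains $a_m,b_m,d_m$ for $1\le m\le n$, and $c_m$ for $0\le m<n$. Here $a_m$ and $d_m$ are valued in $\zp{s}$, $b_m$ in $\zp{s}(1)$, and $c_m$ in $\zp{s}(-1)$. We require that $b_1=b$, that $c_0=c$, and that, with $a_0=b_0=d_0=0$ and all sums over $i+j=m$,
\begin{equation}\label{eq:system}
\begin{aligned}
-\partial a_m&=\textstyle\sum(a_i\smile a_j+b_i\smile c_j),&
-\partial b_m&=\textstyle\sum(a_i\smile b_j+b_i\smile d_j),\\
-\partial c_m&=\textstyle\sum(c_i\smile a_j+d_i\smile c_j),&
-\partial d_m&=\textstyle\sum(c_i\smile b_j+d_i\smile d_j).
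\end{aligned}
\end{equation}
We also impose the following linear conditions:
\begin{enumerate}
\item $a_m$ and $d_m$ are unramified;
\item $c_m|_{G_p}=0$, and $c_m(\gamma)=0$ for $m\ge1$;
\item $b_m|_{I_N}=0$, $b_m|_{I_p}$ is a unit cocycle, and $b_m(\tau)=0$ for $m\ge2$.
\end{enumerate}
The associated Massey product $\dia{c,b,c,\dots,b,c}$, in which $b$ occurs $n$ times, is
\[
\mas_n=\Big[\sum_{i+j=n}(c_i\smile a_j+d_i\smile c_j)\Big]\in H^2_{(p)}(\zp{s}(-1)).
\]
\end{defn}

\begin{thm}\label{thm:NP}
Let $p$ be any prime dividing the numerator of $(N-1)/12$, and let $1\le s\le t$ and $n\ge1$. A defining system of length $n$ modulo $p^s$ exists if and only if $s\le t_n$. In that case it is unique, and the following are equivalent:
\begin{enumerate}
\item $s\le t_{n+1}$;
\item $\mas_n=0$ in $H^2_{(p)}(\zp{s}(-1))$;
\item $\inv(\mas_n)=0$ in $\zp{s}$.
\end{enumerate}
In particular, $\mathrm{rank}_{\Z_p}\bT^0$ is the least $n$ for which $\mas_n$ is non-zero modulo $p$.
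\end{thm}

To compare this with \cite{WWE}, let $V$ be the lattice $\Z_p^2$ on which $G$ acts by $\sm{\kappa}{b}{0}{1}$. It is isomorphic to $\Z_p(1)\oplus\Z_p$ when $p$ is odd. For $s\le t_n$, we construct in \S\ref{sec:powers} an $n$-th order deformation of $V/p^sV$. It is a defining system for a Massey power $\dia{M}^{n+1}$ of its first-order term $M$. For $p>3$, this is the Massey power of \cite{WWE}, up to a unit and a change of basis.

\begin{thm}\label{thm:six}
Let $1\le s\le t_n$. The Massey power $\dia{M}^{n+1}$ vanishes in $H^2(G,\End(V/p^sV))$ if and only if $6\inv(\mas_n)=0$ in $\zp{s}$.
\end{thm}

For $p>3$, these two theorems give back the criterion of Wake and Wang-Erickson. For $p=2$ and $p=3$, they show that $\dia{M}^{e+1}$ vanishes modulo $p$. So that criterion fails at these primes for every $N$.

\subsection{The Hecke algebra}
The equations \eqref{eq:system} cannot be solved over $\Z_p$, but the recursion still makes sense there. In \S\ref{ss:split} we choose a lift $c_0$ of $c$, a linear operator $h$ that is a partial inverse to $\partial$, and a linear form $\lambda$ on $2$-cochains. These choices involve only the cochains of $G$. Starting from $b_1=b$ and $c_0$, we define integral cochains $a_m,b_m,c_m,d_m$ for all $m$ by applying $-h$ to the right sides of \eqref{eq:system}. Put
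\[
\mu_0=\frac{N^2-1}{24},\qquad
\mu_n=\lambda\Big(\sum_{i+j=n}(c_i\smile a_j+d_i\smile c_j)\Big)\in\Z_p\quad(n\ge1).
\]
We call $\mu=\sum_{n\ge0}\mu_ny^n$ the \emph{Massey series}.

\begin{thm}\label{thm:ring}
For every prime $p$ dividing the numerator of $(N-1)/12$, there is an isomorphism
\[
\bT^0\simeq\Z_p\lb y\rb/(\mu)
\]
under which $I^0=(y)$ and, for primes $\ell\nmid Np$,
\[
T_\ell=1+\ell+\sum_{n\ge1}\big(\ell a_n(\Fr_\ell)+d_n(\Fr_\ell)\big)y^n.
\]
If $1\le s\le t_n$, then $\mu_n\equiv\inv(\mas_n)\pmod{p^s}$.
\end{thm}

The element $y\in\bT^0$ depends only on $\gamma$ and $\tau$, so the other choices change $\mu$ only by a unit. The irreducible factors of $\mu$ correspond to the $p$-adic Galois orbits of newforms congruent to the Eisenstein series, and they give the coefficient fields of these forms. In general, a Newton polygon does not determine this information.

The theorem also identifies the values of the Massey products. Let $X$ be the free $\Z_p$-module on the supersingular elliptic curves over $\overline\F_N$, and let $X_{\mathrm{Eis}}$ be its Eisenstein component. Eichler's mass formula says that $e_0=\sum_E\frac{2}{\#\mathrm{Aut}(E)}[E]$ has degree $(N-1)/12$. Let $y$ act on $X_{\mathrm{Eis}}$ as the Hecke operator that lifts $y\in\bT^0$ and kills $e_0$.

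\begin{cor}\label{cor:mass}
Let $1\le s\le t_n$. There exist $e_n\in X_{\mathrm{Eis}}/p^s$ with $y^ne_n=e_0$, and each of them satisfies $\deg(e_n)=\inv(\mas_n)$.
\end{cor}

The $e_n$ are Lecouturier's higher Eisenstein elements \cite{Lec}. A comparison between his invariants and Massey products is asked for in the introductions of both \cite{WWE} and \cite{Lec}.

\subsection{Higher weight}\label{ss:weightk}
In this subsection, let $k\ge4$ be even, let $p$ be an odd prime not dividing the numerator of $B_k/k$, and let $N\ne p$ be any prime. Put
\[
\nu=\frac{B_k}{2k}(N^k-1)\in\Z_{(p)}.
\]
Let $\bT^0_k$ be the algebra generated by the $T_\ell$ with $\ell\ne N$ on $S_k(\Gamma_0(N))$, completed at the ideal generated by $p$ and the $T_\ell-1-\ell^{k-1}$. It is zero unless $p\mid\nu$ (Remark \ref{rem:zero}). Let $r=\dim H^1_{(N)}(\F_p(k-1))$. The same recursion now produces $r$ Massey series $\mu^{(1)},\dots,\mu^{(r)}$ in $r$ variables.

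\begin{thm}\label{thm:weightk}
Suppose that $p\mid\nu$. There is an isomorphism
\[
\bT^0_k\simeq\Z_p\lb y_1,\dots,y_r\rb/(\mu^{(1)},\dots,\mu^{(r)}).
\]
In particular, $\bT^0_k$ is a complete intersection, and its rank is the intersection multiplicity of the $r$ Massey series modulo $p$. If $r=1$, then the analogue of Theorem \ref{thm:NP} holds in $H^2_{(p)}(\zp{s}(1-k))$, with $t=v_p(\nu)$.
\end{thm}

We do not assume Vandiver's conjecture, or that $N\equiv1\pmod p$, or that the Eisenstein ideal is principal.

\subsection{Relation to other work}
The closest earlier results are the following.
\begin{itemize}[leftmargin=2em]
\item Calegari and Emerton \cite{CE} proved an $R=\bT$ theorem in weight $2$ for all $p$. They computed the rank for $p=2$ from the class number of $\Q(\sqrt{-N})$, and gave a class group criterion for rank one when $p=3$. The lattice $V$, the use of the line fixed by $I_N$, and the number $(N^2-1)/24$ all appear in their paper.
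\item Merel \cite{Mer} and Lecouturier \cite{Lec} gave explicit criteria for small rank. Lang, M\"uller and Palvannan \cite{LMP} recently gave new proofs of these for $p\ge5$.
\item The special role of the lower left coordinate was found in \cite[\S10.4]{WWE}. Remark 10.6.3 of that paper suggests that the Massey products belong in an $H^2$ with local conditions. A recursion like \eqref{eq:system} is sketched at level $N^2$ in \cite{LW}.
\item Our construction of $\mu$ is Kuranishi's method of solving the Maurer--Cartan equation. Wang-Erickson \cite{WE} developed its $A_\infty$ form for Galois representations over a field, with applications to ranks of Hecke algebras.
\item For $k>2$, $p>3$ and $N\equiv1\pmod p$, Wake \cite{Wak} and Deo \cite{Deo1} gave criteria for rank one under regularity hypotheses. Deo also proved $R=\bT$ theorems when the Eisenstein ideal is principal.
\end{itemize}

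\subsection{Outline of the proof}
We write the representation over $\bT^0$ in a basis whose first vector spans the ordinary line at $p$ and whose second spans the line fixed by $I_N$. In this basis all the local conditions are linear, even when $p=2$. This allows us to solve the deformation equation over $\Z_p\lb y\rb$ up to an error term, of which $\mu$ is one coordinate. In weight $2$, Mazur's congruence number shows that $\mu$ generates all the relations in $\bT^0$. In higher weight, we use theorems of Pan, Skinner--Wiles and Newton--Thorne instead.

It follows that each Massey product is a multiple of a single Bockstein class. Global reciprocity shows that this class has invariant $1$ in relative cohomology, for every $p$.

\subsection{Notation and conventions}
\begin{itemize}[leftmargin=2em]
\item From now on, either $k=2$ and $p$ divides the numerator of $(N-1)/12$, or $k$, $p$ and $N$ are as in Theorem \ref{thm:weightk}. In both cases we write $\bT^0$ for the algebra defined in \S\ref{ss:weightk}, and put $\nu=\frac{B_k}{2k}(N^k-1)$ and $t=v_p(\nu)$. For $k=2$ this agrees with the earlier $t$, and $(N+1)/2\equiv1\pmod{p^t}$.
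\item Cochains are continuous and inhomogeneous, with differential $\partial$. The signs in our defining systems are those of the deformation equation.
\item The groups $G_p$ and $G_N$ embed in $G$ \cite[Th\'eor\`eme~5.1]{CC}. So $H^i_{(\ell)}$ agrees with the group defined by a cone in \cite[App.~B]{WWE}. We have $H^0_{(\ell)}=0$, and $H^1_{(\ell)}$ is the group of cocycles vanishing on $G_\ell$.
\item For Poitou--Tate duality and Euler characteristics, see \cite[Chs.~VII--VIII]{NSW}.
\item For a local ring $A$, put $\fJ(A)=\sm{\m_A}{\m_A}{A}{\m_A}$. Each power $\fJ(A)^n$ is a matrix of ideals, and $\fJ(A)^{n+2}=\m_A\fJ(A)^n$ for $n\ge1$.
\end{itemize}

\part{Massey series and the Eisenstein Hecke algebra}

In this part, we construct the Massey series and prove that they present $\bT^0$.

\section{Cohomology with local conditions}

In this section, we prove the facts about Galois cohomology that we need. Let $\rho_0=\kappa^{k-1}\oplus1$ and $C^i=C^i(G,\End(\rho_0))$. An element of $C^i$ is a matrix $u=(u_{ij})$ of cochains, with values in $\sm{\Z_p}{\Z_p(k-1)}{\Z_p(1-k)}{\Z_p}$.

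\subsection{Admissible cochains}
\begin{defn}
A matrix $u$ of $1$-cochains, over $\Z_p$ or $\zp{s}$, is \emph{admissible} if
\begin{enumerate}
\item $u_{11}$ and $u_{22}$ are unramified;
\item $u_{21}|_{G_p}=0$;
\item for $k\ge4$, $u_{12}|_{G_N}=0$; for $k=2$, $u_{12}|_{I_N}=0$ and $u_{12}|_{I_p}$ is a unit cocycle.
\end{enumerate}
\end{defn}

If $k\ge4$, choose $g_1,\dots,g_r\in G$ such that evaluation at these elements identifies $H^1_{(N)}(\F_p(k-1))$ with $\F_p^r$. Lift the resulting basis to $\Z_p(k-1)$-valued cochains $b^{(1)},\dots,b^{(r)}$ that vanish on $G_N$ and satisfy $b^{(i)}(g_j)=\delta_{ij}$. If $k=2$, put $r=1$, $g_1=\tau$ and $b^{(1)}=b$. This cocycle satisfies (3), because it represents the Kummer class of $-1$. We call $u$ \emph{normalized} if $u_{21}(\gamma)=0$ and $u_{12}(g_j)=0$ for all $j$.

\begin{lem}\label{lem:rigid}
A normalized admissible cocycle modulo $p^s$ is zero.
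\end{lem}
\begin{proof}
The entries $u_{11}$ and $u_{22}$ are homomorphisms unramified at every finite prime, so they vanish.

Suppose that $k=2$. The class of $u_{12}$ in $\Z[1/Np]^\times\otimes\zp{s}$ has valuation zero at $N$ and at $p$, so it is the class of $\pm1$. The coboundaries are the multiples of $2b$. Hence $u_{12}$ is a multiple of $b$, and it vanishes because $b(\tau)=1$.

For the remaining entries, we may assume that $s=1$, by dividing by $p$ and using induction. If $k\ge4$, then $u_{12}=0$ by the choice of the $g_j$. The cocycle $u_{21}$ vanishes on $G_p$ and on $I_N$. If $p=2$, it is a character unramified at every finite prime, so it is zero. If $p$ is odd, its restriction to $\Q(\zeta_p)$ factors through the $\kappa^{1-k}$-eigenspace of the class group modulo $p$. This eigenspace is zero by Herbrand's theorem. Hence $u_{21}$ is a coboundary. It vanishes at $\tau$, and $\kappa^{1-k}(\tau)=-1$, so it is zero.
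\end{proof}

\subsection{The invariant}\label{ss:inv}
By the von Staudt--Adams theorem, the cocycle
\[
x=\frac{B_k}{2k}(\kappa^k-1)
\]
takes values in $\Z_p(k)$. It is non-zero modulo $p$, because $p$ does not divide the numerator of $B_k/k$. It vanishes on $G_\infty$, and on $G_N$ it equals $\nu x_N$, where
\[
x_N=\frac{\kappa^k-1}{N^k-1}\in Z^1(G_N,\Z_p(k)).
\]
We have $N^k\equiv1\pmod{p^t}$, so $x_N$ reduces modulo $p^t$ to the unramified character sending Frobenius to $1$. By local class field theory, the local invariant $\inv_N(u\smile x_N)$ is a fixed unit times $u(\gamma)$, for $u\in Z^1(G_N,\zp{t}(1-k))$. We identify $\Z_p(1)$ with the Tate module of the roots of unity in such a way that this unit is $1$.

Let $s\le t$, and let $\omega\in Z^2(G,\zp{s}(1-k))$ vanish on $G_p$. The $3$-cocycle $\omega\smile x$ vanishes on $G_p$, $G_N$ and $G_\infty$. Restriction from $H^3(G,-)$ to $H^3(G_\infty,-)$ is an isomorphism, so $\omega\smile x=\partial\eta$ for some $\eta\in C^2(G,\zp{s}(1))$. Each $\eta|_{G_v}$ is a cocycle, and we define
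\[
\inv(\omega)=\sum_{v\in\{p,N,\infty\}}\inv_v(\eta|_{G_v})\in\zp{s}.
\]
By global reciprocity, this does not depend on $\eta$. If $\omega=\partial u$ with $u|_{G_p}=0$, we may take $\eta=u\smile x$, which vanishes on each $G_v$. So $\inv$ is well defined on $H^2_{(p)}(\zp{s}(1-k))$.

\begin{prop}\label{prop:bock}
Let $c_0\in C^1(G,\Z_p(1-k))$ satisfy $c_0|_{G_p}=0$, $c_0(\gamma)=1$ and $\partial c_0=\nu\theta$, with $\theta\in C^2(G,\Z_p(1-k))$. Then $\inv(\theta\bmod p^s)=1$ for all $s\le t$.
\end{prop}
\begin{proof}
The cochain $\theta$ is a cocycle vanishing on $G_p$. The isomorphism on $H^3$ holds with coefficients $\Z_p(1)$, by passing to the limit. So $\theta\smile x=\partial\eta$ for some $\eta\in C^2(G,\Z_p(1))$.

Then $c_0\smile x-\nu\eta$ is a global cocycle. It restricts to $-\nu\eta$ on $G_p$ and to $\nu(c_0\smile x_N-\eta)$ on $G_N$. Since $H^2(G_\infty,\Z_p(1))=0$, reciprocity gives
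\[
-\nu\inv_p(\eta)+\nu\inv_N(c_0\smile x_N-\eta)=0\quad\text{in }\Z_p.
\]
Divide by $\nu$ and reduce modulo $p^s$. We obtain $\inv_p(\eta)+\inv_N(\eta)=c_0(\gamma)=1$. Finally, $\inv_\infty(\eta)=0$, because $\eta|_{G_\infty}$ is a $\Z_p(1)$-valued cocycle.
\end{proof}

\subsection{Obstruction groups in higher weight}
\begin{prop}\label{prop:H2}
Suppose that $k\ge4$.
\begin{enumerate}
\item There is a unique $c\in Z^1(G,\zp{t}(1-k))$ with $c|_{G_p}=0$ and $c(\gamma)=1$.
\item We have $\dim H^2_{(p)}(\F_p(1-k))=1$ and $\dim H^2_{(N)}(\F_p(k-1))=r-1$.
\item Every unramified $\omega\in Z^2(G,\F_p)$ is the coboundary of an unramified cochain.
\end{enumerate}
\end{prop}
\begin{proof}
For a finite module $Y$ of $p$-power order, $H^i_{(p)}(Y)$ is dual to $H^{3-i}_{(N)}(Y^*(1))$ \cite[Thm.~B.3.2]{WWE}. In particular, $H^3_{(p)}=H^3_{(N)}=0$. For $Y=\zp{s}(j)$ with $j$ odd, the Euler characteristic formulas then give
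\[
\#H^1_{(p)}(Y)=\#H^2_{(p)}(Y),\qquad \#H^1_{(N)}(Y)=p^s\cdot\#H^2_{(N)}(Y).
\]
For $s\le t$, the cocycle $x$ has order $p^s$ in $H^1_{(N)}(\zp{s}(k))$. So $H^1_{(p)}(\zp{s}(1-k))$ has order at least $p^s$. By Lemma \ref{lem:rigid}, evaluation at $\gamma$ embeds this group in $\zp{s}$. This proves (1) and (2).

For (3), since $H^2(\hat\Z,\F_p)=0$, we can write $\omega|_{G_\ell}=\partial u_\ell$ with $u_\ell$ inflated from $G_\ell/I_\ell$, for $\ell=p,N$. The group of locally trivial classes in $H^2(G,\F_p)$ is dual to the group of locally trivial classes in $\Z[1/Np]^\times\otimes\F_p$, which is zero. Hence $\omega=\partial u$ for some $u$. Each $u|_{G_\ell}-u_\ell$ is a homomorphism. By class field theory, some homomorphism $G\to\F_p$ agrees with these on $I_p$ and $I_N$. Subtracting it from $u$ makes $u$ unramified.
\end{proof}

\section{The modular representation}

In this section, we put the Galois representation over $\bT^0$ in admissible form.

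\subsection{A choice of basis}
The ring $\bT^0$ is reduced, and finite and flat over $\Z_p$. For $k\ge4$, we allow for the moment that it is zero, in which case the statements about it are trivial. Let $\m$ be its maximal ideal, and let $Q=\bT^0[1/p]$. The eigenforms give a representation $\rho_\bT:G\to\GL_2(Q)$ with the following standard properties.
\begin{itemize}[leftmargin=2em]
\item It is irreducible over each factor of $Q$, and is unipotent on $I_N$.
\item We have $\det\rho_\bT=\kappa^{k-1}$ and $\tr\rho_\bT(\Fr_\ell)=T_\ell$ for $\ell\nmid Np$. So the trace is valued in $\bT^0$, and is congruent to $1+\kappa^{k-1}$ modulo $\m$.
\item The group $G_p$ preserves a free summand of rank one, the \emph{ordinary line}. The quotient is unramified, and $\Fr_p$ acts on it by the unit root of $Z^2-T_pZ+p^{k-1}$.
\end{itemize}
Let $\cA\subset C^1$ be the $\Z_p$-module of admissible cochains.

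\begin{prop}\label{prop:modular}
There is a basis in which $\rho_\bT=(1+U_\bT)\rho_0$, where $U_\bT\in\cA\otimes_{\Z_p}\bT^0$ takes values in $\fJ(\bT^0)$. In this basis, $\rho_\bT(\gamma)=\sm1011$ and $\rho_\bT|_{G_N}$ is lower triangular.
\end{prop}

For any representation $\rho$ with $\rho(\gamma)=\sm1011$, we have
\begin{equation}\label{eq:trace}
\rho(g)_{12}=\tr\rho(g\gamma)-\tr\rho(g).
\end{equation}

\begin{proof}
We first find a basis whose first vector spans the ordinary line, such that $\rho_\bT(\gamma)=\sm1011$ and $\rho_\bT\rho_0^{-1}$ takes values in $1+\fJ(\bT^0)$.

Suppose that $p$ is odd. Choose a basis in which $\rho_\bT(\tau)=\sm{-1}001$. Its first vector spans the ordinary line. Write $\rho_\bT=\sm ABCD$. The traces of $g$ and $\tau g$ show that $A(g),D(g)\in\bT^0$, with $A\equiv\kappa^{k-1}$ and $D\equiv1$ modulo $\m$. Therefore
\[
B(g)C(g')=A(gg')-A(g)A(g')\in\m.
\]
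Let $\mathcal C\subset Q$ be the $\bT^0$-span of $C(G)$. It is finitely generated by compactness, and $\mathcal CQ=Q$ by irreducibility. A linear form $\mathcal C/\m\mathcal C\to\F_p$ takes $C\kappa^{1-k}$ to a cocycle vanishing on $G_p$. By Lemma \ref{lem:rigid}, a form that kills $C(\gamma)$ is zero. So $C(\gamma)$ generates $\mathcal C$, and after rescaling we may assume that $C(\gamma)=1$. Then $C$ is valued in $\bT^0$, and $B$ in $\m$. Being unipotent, $\rho_\bT(\gamma)$ equals $\sm{1+z}{-z^2}{1}{1-z}$ for some $z\in\m$. Changing basis by $\sm1z01$ gives what we want.

Suppose that $p=2$, so that $k=2$. The image of $\rho_\bT$ is a pro-$2$ group, since its residual semisimplification is trivial. No quadratic field is unramified at all finite primes, so this image is topologically generated by $I_2$ and $\gamma$. Let $v$ span the ordinary line. By irreducibility, $\gamma$ does not preserve this line over any factor of $Q$. Hence $v$ and $(\gamma-1)v$ form a basis, in which $\rho_\bT(\gamma)=\sm1011$. For $g\in I_2$, we have $\rho_\bT(g)=\sm{\kappa(g)}{B(g)}01$, and $B(g)\in\m$ by \eqref{eq:trace}. So the generators, and hence the whole image, lie in the closed subgroup $1+\fJ(\bT^0)$. This subgroup also contains the image of $\rho_0$.

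In both cases, $G_N$ preserves the line fixed by $I_N$, so it is lower triangular with unramified diagonal characters. All the conditions of admissibility are now clear, except for the one on $I_p$ when $k=2$. There $\rho_\bT|_{I_p}=\sm\kappa B01$ is crystalline. Each $\Z_p$-coordinate of $B|_{I_p}$ therefore defines a crystalline extension of $\Q_p$ by $\Q_p(1)$, and so has Kummer class of valuation zero.
\end{proof}

When $k=2$, the operator $U_N$ is the upper left entry of a Frobenius element at $N$. It therefore lies in $\bT^0$, and $\bT^0$ is the algebra studied by Mazur. By \cite[Prop.~II.9.7]{Maz}, there is a surjection
\[
\pi:\bT^0\longrightarrow\zp t,\qquad T_\ell\longmapsto1+\ell,
\]
with kernel $I^0$.

\begin{cor}\label{cor:c}
Suppose that $k=2$. Then $\pi$ kills the upper right entries of $\rho_\bT$. There is a unique $c\in Z^1(G,\zp t(-1))$ with $c|_{G_p}=0$ and $c(\gamma)=1$.
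\end{cor}
\begin{proof}
The first statement follows from \eqref{eq:trace}. The diagonal entries of $\pi(1+U_\bT)$ are then unramified characters, so they are trivial. We take $c=\pi(U_\bT)_{21}$. It is unique by Lemma \ref{lem:rigid}.
\end{proof}

\begin{rem}\label{rem:zero}
For $k\ge4$, the proofs of Lemma \ref{lem:rigid} and Proposition \ref{prop:modular} do not use the assumption $p\mid\nu$. If $\bT^0\ne0$, they give a cocycle $c$ modulo $p$ with $c|_{G_p}=0$ and $c(\gamma)=1$. The tame relation at $N$ forces $N^k\equiv1\pmod p$. The sum of the local invariants of $c\smile x$ is then a unit times $\nu$, so $p\mid\nu$.
\end{rem}

\section{The Massey series}

In this section, we solve the deformation equation up to an error term, and compare the solution with $\rho_\bT$.

\subsection{Splitting the differential}\label{ss:split}
Lift $c$ to a $\Z_p(1-k)$-valued cochain $c_0$ with $c_0|_{G_p}=0$ and $c_0(\gamma)=1$. Let $\theta_1\in C^2$ have lower left entry $\partial c_0/\nu$, and other entries zero. If $k\ge4$, choose $\theta_2,\dots,\theta_r\in C^2$, supported in the upper right entry, that reduce to cocycles representing a basis of $H^2_{(N)}(\F_p(k-1))$.

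Let $\cA^0\subset\cA$ consist of the normalized cochains. It is closed and saturated in $C^1$, so $\cA^0/p$ embeds in the space of normalized admissible cochains modulo $p$. For $k\ge4$, it is the whole space, as one sees by lifting values from $\F_p$ to $\{0,\dots,p-1\}$. By Lemma \ref{lem:rigid} and Proposition \ref{prop:bock}, the map
\begin{equation}\label{eq:split}
\cA^0\oplus\Z_p^r\longrightarrow C^2,\qquad (u,z)\longmapsto\partial u+\sum_j z_j\theta_j
\end{equation}
is injective modulo $p$. Both sides are torsion-free and $p$-adically complete. In such a module, any lift of a basis modulo $p$ is a topological basis. So \eqref{eq:split} has a left inverse $(h,\lambda_1,\dots,\lambda_r)$, which we choose separately in each of the four matrix entries. We extend it linearly to cochains with coefficients in any complete Noetherian local $\Z_p$-algebra with residue field $\F_p$.

\subsection{The deformation equation}
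Let $S=\Z_p\lb y_1,\dots,y_r\rb$, and consider the equation
\begin{equation}\label{eq:fixed}
U=U^{(0)}-h\big(\partial U^{(0)}+U\smile U\big),\qquad
U^{(0)}=\ttmat{0}{\sum_jy_jb^{(j)}}{c_0}{0}.
\end{equation}
If two $\fJ(S)$-valued cochains agree modulo $\fJ(S)^n$, then the corresponding right sides agree modulo $\fJ(S)^{n+1}$. So there is a unique $\fJ(S)$-valued solution $U$, and its coefficients are admissible. The same uniqueness holds over $\bT^0$, for any local homomorphism $S\to\bT^0$. Put
\[
\Omega=\partial U+U\smile U,\qquad \mu^{(j)}=\lambda_j(\Omega),\qquad R=S/(\mu^{(1)},\dots,\mu^{(r)}).
\]
We call the $\mu^{(j)}$ the \emph{Massey series}. By \eqref{eq:fixed}, we have $h(\Omega)=0$. The function $\rho=(1+U)\rho_0$ satisfies
\begin{equation}\label{eq:defect}
\rho(g)\rho(g')-\rho(gg')=\Omega(g,g')\rho_0(gg').
\end{equation}
At $y_1=\dots=y_r=0$, the solution is $\sm00{c_0}0$, and so
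\begin{equation}\label{eq:origin}
\Omega|_{y=0}=\nu\theta_1,\qquad\mu^{(1)}(0)=\nu,\qquad\mu^{(j)}(0)=0\quad(j\ge2).
\end{equation}
In particular, $R\ne0$.

When $r=1$, we omit the index from $y_1$, $\lambda_1$ and $\mu^{(1)}$, and write
\[
U=\sum_{m\ge0}\ttmat{a_m}{b_m}{c_m}{d_m}y^m,\qquad\mu=\sum_{n\ge0}\mu_ny^n.
\]
For $k=2$, comparing coefficients in \eqref{eq:fixed} gives the recursion of the introduction. It also gives the formula for $\mu_n$ there, because $\lambda$ kills $\partial\cA^0$.

\begin{lem}\label{lem:surj}
The homomorphism $S\to\bT^0$ sending $y_j$ to $\rho_\bT(g_j)_{12}$ carries $\rho$ to $\rho_\bT$. It kills all the values of $\Omega$, and induces a surjection $R\to\bT^0$.
\end{lem}
\begin{proof}
With these values of the $y_j$, we have $U_\bT-U^{(0)}\in\cA^0\otimes\bT^0$. Applying $h$ to the identity $\partial U_\bT+U_\bT\smile U_\bT=0$ shows that $U_\bT$ solves \eqref{eq:fixed}. By uniqueness, it is the image of $U$. So $\Omega$ maps to zero, and so do the $\mu^{(j)}$.

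The image of $S$ contains all the entries of $\rho_\bT$. It therefore contains $T_\ell$ for $\ell\nmid Np$. It also contains $T_p=\alpha+p^{k-1}\alpha^{-1}$, where $\alpha=\rho_\bT(\Fr_p)_{22}$.
\end{proof}

\section{$R=\bT^0$}

In this section, we prove that the surjection of Lemma \ref{lem:surj} is an isomorphism.

\subsection{Weight two}
The following argument is a simple case of the numerical criterion for principal ideals; compare \cite{BK}.

\begin{prop}\label{prop:RT2}
If $k=2$, then $R\to\bT^0$ is an isomorphism, and $I^0=(y)$.
\end{prop}
\begin{proof}
Since $\bT^0$ is finite and flat over $\Z_p$, the kernel of $\Z_p\lb y\rb\to\bT^0$ is generated by a distinguished polynomial $F$. By Lemma \ref{lem:surj}, $\mu=uF$ for some $u\in\Z_p\lb y\rb$. By Corollary \ref{cor:c}, $\pi$ factors through $\bT^0/(y)=\Z_p/F(0)$, so $v_p(F(0))\ge t$. But $\mu(0)=\nu$ has valuation $t$. Hence $u$ is a unit, and $(y)=\ker\pi$.
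\end{proof}

Taking the trace of $\rho(\Fr_\ell)$ gives the formula for $T_\ell$ in Theorem \ref{thm:ring}. This proves that theorem, except for its last assertion, which is \eqref{eq:value} below.

\subsection{Higher weight}
In this subsection, we suppose that $k\ge4$.

\begin{lem}\label{lem:hom}
The image of $\rho$ in $\GL_2(R)$ is a homomorphism $\rho_R$. It satisfies $\rho_R(\gamma)=\sm1011$ and $\det\rho_R=\kappa^{k-1}$.
\end{lem}
\begin{proof}
Work over $R$, and put $\fJ=\fJ(R)$. Then $\Omega$ is killed by $h$ and by all the $\lambda_j$. Since $U$ is admissible, $\Omega_{21}$ vanishes on $G_p$, $\Omega_{12}$ vanishes on $G_N$, and $\Omega_{11}$ and $\Omega_{22}$ are unramified.

Suppose that $\Omega$ takes values in $\fJ^n$, as it does for $n=1$. The identity
\[
\partial\Omega=\Omega\smile U-U\smile\Omega
\]
shows that $\Omega$ is a cocycle modulo $\fJ^{n+1}$. Each entry of $\fJ^n/\fJ^{n+1}$ is an $\F_p$-vector space. A linear form on one of them takes $\Omega$ to a $2$-cocycle $\omega$ modulo $p$ in that entry. This cocycle satisfies the local conditions just listed, and is killed by $h$ and the $\lambda_j$.

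By Propositions \ref{prop:bock} and \ref{prop:H2}, we can write $\omega=\partial u+\sum z_j\theta_j$ with $u$ admissible. After subtracting multiples of $c$ and the $b^{(j)}$, we may assume that $u\in\cA^0/p$. Then $u=h(\omega)=0$ and $z_j=\lambda_j(\omega)=0$. So $\Omega$ takes values in $\fJ^{n+1}$. By induction $\Omega=0$, and $\rho_R$ is a homomorphism by \eqref{eq:defect}.

By admissibility, $\rho_R$ has the form $\sm{\kappa^{k-1}}*01$ on $I_p$ and $\sm10*1$ on $I_N$, and $U_{21}(\gamma)=1$. The character $\kappa^{1-k}\det\rho_R$ is unramified everywhere, so it is trivial.
\end{proof}

We use the following three theorems, stated in the cases that we need. Note that $\kappa^{k-1}$ is odd, and is non-trivial modulo $p$ on $G_p$.
\begin{itemize}[leftmargin=3em]
\item[(P)] \cite[Thm.~5.1.2]{Pan}. Consider the pseudodeformations of $1+\kappa^{k-1}\bmod p$ with determinant $\kappa^{k-1}$, whose restriction to $G_p$ is a sum of characters $\psi_1+\psi_2$ with $\psi_1$ residually trivial. Their universal ring is finite over $\Z_p\lb1+p\Z_p\rb$, acting through $\psi_1|_{I_p}$.
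\item[(SW)] \cite[Introduction]{SW}. An irreducible representation $G\to\GL_2(\overline\Q_p)$ with this determinant and this residual semisimplification, and of the form $\sm**01$ on $I_p$, comes from a newform.
\item[(NT)] \cite[Thm.~B]{NT}. If $f$ is a newform of weight at least $2$ without complex multiplication, then the Bloch--Kato Selmer group of $\ad\rho_f$ is zero.
\end{itemize}
Deo combines results of this kind in a similar way in \cite{Deo2}.

\begin{prop}\label{prop:RTk}
If $k\ge4$, then $R\to\bT^0$ is an isomorphism.
\end{prop}
\begin{proof}
We have $y_j=\rho_R(g_j)_{12}$, so $R$ is topologically generated by traces, by \eqref{eq:trace}. It is therefore a quotient of the ring in (P), on which $\psi_1$ is unramified. Hence $R$ is finite over $\Z_p$. It follows that $\mu^{(1)},\dots,\mu^{(r)},p$ is a system of parameters of the regular local ring $S$, and hence a regular sequence. So $R$ is a complete intersection, and it embeds in $R[1/p]$. It remains to show that every $\overline\Q_p$-point of $R$ factors through $\bT^0$, and that $R[1/p]$ is reduced.

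We first note that $\rho_R[1/p]$ is crystalline at $p$. Indeed, let $W$ be an unramified $\Q_p$-representation of $G_p$. Since $k>2$, both $H^1(G_p,W(k-1))$ and its crystalline subspace have dimension $\dim W$.

Let $\xi:R\to\overline\Q_p$ be a point, and suppose that the specialization $\rho_\xi$ is reducible. The only line stable under $\gamma$ is the second coordinate line, so $\rho_\xi$ is lower triangular. By ramification, its diagonal characters are $\kappa^{k-1}$ and $1$. The tame relation at $N$ then gives $N^{1-k}=N$, which is false. So $\rho_\xi$ is irreducible.

By (SW), $\rho_\xi\simeq\rho_f$ for a newform $f$. By local-global compatibility, $f$ has weight $k$ and level $\Gamma_0(N)$, and $a_\ell(f)\equiv1+\ell^{k-1}$ for all $\ell\ne N$, including $\ell=p$. Thus $f$ defines a point of $\bT^0$. Its pullback to $R$ agrees with $\xi$ on traces, so it equals $\xi$.

A tangent vector at $\xi$ gives a class in $H^1(G,\ad\rho_f)$ that is crystalline at $p$. Since $f$ is Steinberg at $N$, we have $H^0(G_N,\ad\rho_f(1))=0$, so every class in $H^1(G_N,\ad\rho_f)$ is unramified. For the same reason, $f$ does not have complex multiplication. By (NT), the class is zero. The tangent vector therefore kills all traces, so it is zero. Hence $R[1/p]$ is reduced.
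\end{proof}

This proves Theorem \ref{thm:weightk}, except for its last assertion.

\part{Massey products, Newton polygons, and masses}

In this part, we suppose that $r=1$, as is always the case in weight $2$. We have $\bT^0=\Z_p\lb y\rb/(\mu)$, so
\[
t_n=\min\{v_p(\mu_0),\dots,v_p(\mu_{n-1})\}.
\]
For $k\ge4$, we take this as the definition of $t_n$.

\section{Alternating Massey products}

In this section, we prove Theorem \ref{thm:NP} and its analogue in weight $k$. For $k\ge4$, we modify Definition \ref{def:system} as follows. The twists $\pm1$ become $\pm(k-1)$, and $b$ is the reduction of the coefficient $b_1$ of $U$. Condition (3) becomes: $b_m|_{G_N}=0$, and $b_m(g_1)=0$ for $m\ge2$.

\subsection{The leading term of the error}
\begin{lem}\label{lem:leading}
If $s\le t_n$, then $\Omega\equiv\mu_ny^n\theta_1\pmod{(p^s,y^{n+1})}$.
\end{lem}
\begin{proof}
The values of $\Omega$ vanish in $\bT^0$, so $\Omega=\mu\Theta$ for a function $\Theta:G^2\to M_2(\Z_p\lb y\rb)$. By \eqref{eq:origin}, $\Theta\equiv\theta_1\pmod y$. By assumption, $\mu\equiv\mu_ny^n\pmod{(p^s,y^{n+1})}$.
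\end{proof}

\subsection{Proof of Theorem \ref{thm:NP}}
Order the cochains of a defining system as
\[
c_0,\ b_1,\ a_1,\ d_1,\ c_1,\ b_2,\ a_2,\ d_2,\ c_2,\ \dots
\]
By \eqref{eq:system}, the coboundary of each is determined by the earlier ones. So uniqueness follows from Lemma \ref{lem:rigid}.

Suppose that $s\le t_n$. By Lemma \ref{lem:leading}, the entry $\Omega_{21}$ vanishes modulo $(p^s,y^n)$, and the other three entries vanish modulo $(p^s,y^{n+1})$. This says that the coefficients of $U$ reduce to a defining system of length $n$. The coefficient of $y^n$ in $\Omega_{21}$ gives
\[
\partial c_n+\sum_{i+j=n}(c_i\smile a_j+d_i\smile c_j)\equiv\mu_n\theta_1\pmod{p^s},
\]
where we identify $\theta_1$ with its non-zero entry. Since $c_n|_{G_p}=0$, we have $\mas_n=\mu_n[\theta_1]$. By Proposition \ref{prop:bock},
\begin{equation}\label{eq:value}
\inv(\mas_n)=\mu_n\bmod p^s.
\end{equation}
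So each of the conditions (1), (2) and (3) is equivalent to $p^s\mid\mu_n$.

Conversely, suppose that a defining system of length $n$ exists modulo $p^s$. We show by induction that $s\le t_n$. For $n=1$, this is the assumption $s\le t$. For $n>1$, truncation gives a system of length $n-1$, so $s\le t_{n-1}$. The equation for $c_{n-1}$ says that $\mas_{n-1}=0$, and hence $s\le t_n$. \qed

\medskip
This also completes the proofs of Theorems \ref{thm:ring} and \ref{thm:weightk}.

\begin{eg}
Take $p=k=2$ and $n=s=1$. Then $b$ and $c$ are the characters of $\Q(\sqrt{-1})$ and $\Q(\sqrt N)$. Let $H$ be the unramified cyclic quartic extension of $\Q(\sqrt{-N})$. Sending $\tau$ to $\sm1y01$ and $\gamma$ to $\sm1011$ embeds the dihedral group $\mathrm{Gal}(H/\Q)$ in $\GL_2(\F_2[y]/(y^2))$. This gives the defining system, together with a cochain $c_1$ that trivializes $\dia{c,b,c}$ in $H^2(G,\F_2)$.

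The restriction $c_1|_{G_2}$ is an unramified character. It is trivial exactly when the prime of $\Q(\sqrt{-N})$ above $2$ splits completely in $H$. Since $N\equiv1\pmod8$, no quadratic character of $G$ restricts to the non-trivial unramified character of $G_2$. The $2$-part of the class group is cyclic, and the prime above $2$ has order $2$ in it. So $\mas_1=0$ if and only if $8$ divides the class number of $\Q(\sqrt{-N})$. This is Merel's criterion for $e>1$; see \cite[\S1]{CE}.
\end{eg}

\section{Massey powers without local conditions}\label{sec:powers}

In this section, we take $k=2$ and prove Theorem \ref{thm:six}.

\subsection{Deformations of $V$}
Put $\bT=\Z_p\lb y\rb/(y\mu)\subset\Z_p\times\bT^0$. Since $I^0=(y)$, this is the subalgebra generated by the pairs $(1+\ell,T_\ell)$. That is, $\bT$ is the Eisenstein Hecke algebra of $M_2(\Gamma_0(N))$. The image of $\mu$ in $\bT$ is $(\nu,0)$.

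The function
\[
\rho'=\ttmat100y\,\rho\,\ttmat100y^{-1}
\]
has entries in $\Z_p\lb y\rb$, and reduces to $\rho_V=\sm\kappa b01$ modulo $y$. The entries of $\rho'(g)\rho'(g')-\rho'(gg')$ are divisible by the coprime elements $y$ and $\mu$. So $\rho'$ is a representation over $\bT$.

For $s\le t_n$, we may reduce $\rho'$ modulo $(p^s,y^{n+1})$. We obtain a deformation $\rho_n=(1+\sum_{i=1}^nM_iy^i)\rho_V$. With $M=M_1$, the Massey power is
\[
\dia M^{n+1}=\Big[\sum_{i=1}^nM_i\smile M_{n+1-i}\Big]\in H^2(G,\End(V/p^sV)).
\]
It is the obstruction to lifting $\rho_n$ to $(\zp s)[y]/(y^{n+2})$.

\begin{rem}
Suppose that $p>3$, and put $\epsilon=-y/2$. A constant upper triangular change of basis makes $\rho_V$ diagonal and gives $\rho_n(\gamma)=1+\epsilon\sm1{-1}1{-1}$. The representation $\rho'$ is a lattice in a summand of $\Q_p(1)\oplus\Q_p\oplus V_p(J_0(N))$, so $\rho_n$ is finite flat at $p$. Thus $\rho_n$ is very good in the sense of \cite[\S10.1]{WWE}.
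\end{rem}

\subsection{The obstruction at $N$}
\begin{lem}\label{lem:local}
The restriction of $\dia M^{n+1}$ to $G_N$ is zero if and only if $p^s\mid6\mu_n$.
\end{lem}
\begin{proof}
Let $\phi\in G_N$ be a Frobenius element. Over $\bT$, we have $\rho'(\gamma)=\sm10y1$. Write $\rho'(\phi)=\sm ABCD$. In $\bT^0$, we have $B=0$, and $D=NA$ by the tame relation. In $\Z_p$, we have $B=(1-N)/2$ and $D-NA=1-N^2$. Hence, in $\bT$,
\[
B=-\frac{12}{N+1}\,\mu,\qquad D-NA=-24\mu.
\]

The group $G_N$ acts trivially on $V/p^sV$. So any lift of $\rho_n|_{G_N}$ factors through the maximal pro-$p$ quotient of $G_N$, which is presented by the relation $\phi\gamma=\gamma^N\phi$. Let $\Phi$ and $\Gamma$ lift $\rho_n(\phi)$ and $\rho_n(\gamma)$ to $(\zp s)[y]/(y^{n+2})$. Since $N\equiv1\pmod{p^s}$, the matrix $\Phi\Gamma-\Gamma^N\Phi$ does not depend on these lifts. Taking $\Gamma=\sm10y1$, we find that it equals
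\[
y\ttmat{B}{0}{D-NA}{-NB}=-6\mu_ny^{n+1}\ttmat104{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:six}}
If $\dia M^{n+1}=0$, then $6\inv(\mas_n)=0$ by Lemma \ref{lem:local} and \eqref{eq:value}. Conversely, suppose that $p^s\mid6\mu_n$. If $p>3$, then $s\le t_{n+1}$, and $\rho_{n+1}$ is a lift of $\rho_n$.

Now let $p\le3$, and put $Y=\End(V/p^sV)$. By Lemma \ref{lem:local}, the Massey power vanishes on $G_N$. Complex conjugation acts by a matrix with trace $0$, determinant $-1$, and unit upper right entry. Such a matrix lifts to another one of the same kind, which is again an involution. So the Massey power vanishes on $G_\infty$.

By Poitou--Tate duality, its restriction to $G_p$ is therefore orthogonal to $H^0(G,Y^*(1))$. The action on $Y^*(1)$ factors through $\kappa$, and $\kappa(G_p)=\kappa(G)$. So this group equals $H^0(G_p,Y^*(1))$, and the restriction to $G_p$ vanishes too.

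By duality again, it remains to show that a locally trivial class in $H^1(G,Y^*(1))$ is zero. Represent it by a cocycle vanishing on $G_p$. This cocycle also vanishes on $I_N$. It therefore factors through $\mathrm{Gal}(L/\Q)$, where $L$ is the maximal pro-$p$ extension of $\Q(\zeta_p)$ unramified outside $p\infty$. The field $\Q(\zeta_p)$ is totally ramified at $p$ and has narrow class number one. By the Burnside basis theorem, $I_p$ maps onto $\mathrm{Gal}(L/\Q)$. So the cocycle is zero. \qed

\section{Massey products and higher Eichler masses}

In this section, we keep $k=2$ and compare our invariants with those of \cite{Lec}.

\subsection{Proof of Corollary \ref{cor:mass}}
We use the following facts from \cite[\S\S1--5]{Gro}. The product of the numbers $\#\mathrm{Aut}(E)/2$ is the denominator of $(N-1)/12$, so $e_0$ is a primitive vector of $X$. We have $X[1/p]=\Q_pe_0\oplus\ker(\deg)$. The Hecke algebra acts on the first summand as on the Eisenstein series, and on the second through its cuspidal quotient.

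Since $\mu=(\nu,0)$ in $\bT$, every $\xi\in X_{\mathrm{Eis}}$ satisfies
\begin{equation}\label{eq:mass}
\mu\cdot\xi=\nu\,\frac{\deg\xi}{\deg e_0}\,e_0=\frac{N+1}{2}\deg(\xi)\,e_0\equiv\deg(\xi)\,e_0\pmod{p^s}.
\end{equation}
The projection of any basis vector $[E]$ to $X_{\mathrm{Eis}}$ is an element $\xi$ of degree $1$. By \eqref{eq:mass}, $e_n=(\mu_n+\mu_{n+1}y+\cdots)\xi$ satisfies $y^ne_n=e_0$ modulo $p^s$.

Now let $e_n$ be any solution of this equation. Then $y^{n+1}e_n=0$, so $\mu\cdot e_n=\mu_ne_0$. By \eqref{eq:mass} and \eqref{eq:value}, we conclude that $\deg(e_n)=\mu_n=\inv(\mas_n)$ in $\zp s$. \qed

\begin{rem}
Lecouturier normalizes the $e_n$ using a surjection $\log:\F_N^\times\to\zp t$. Replacing $\gamma$ by $\gamma^u$ multiplies $y$ by $u$, so we can choose $\gamma$ to match his normalization. For $p\ge5$ and $s=1$, his formulas for $\deg(e_1)$ and $\deg(e_2)$ \cite[\S1]{Lec} then give
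\[
\inv\dia{c,b,c}=\frac13\sum_{i=1}^{(N-1)/2}i\log(i),\qquad
\inv\dia{c,b,c,b,c}=\frac16\sum_{i=1}^{(N-1)/2}i\log(i)^2,
\]
where the second product is defined when the first vanishes.
\end{rem}

\end{document}
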